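# Polar Duality and Signatures: An Integral Formula for the Generalized h-Vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the combinatorial intersection cohomology Betti numbers of cones and complete fans as iterated integrals of invariants from the middle degree. For a cone, the result is a polynomial in two variables which contains the $g$-polynomial, the $g$-polynomial of the dual cone, and the $Z$-polynomial. For a complete fan, it is an expansion of the $h$-polynomial in the signatures of the transversal fans, with non-negative weights. As an application, the $Z$-polynomial of an arbitrary convex polytope has no zero on the unit circle except $-1$. Neither rationality nor projectivity is assumed.

## Introduction

The $g$- and $h$-polynomials of Stanley [St1] count generators of the intersection cohomology sheaf of a fan. This follows from the work of Barthel, Brasselet, Fieseler and Kaup [BBFK1], Bressler and Lunts [BL], and Karu [Ka]. The sheaf carries a canonical intersection product, constructed directly in [BBFK2].

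Two invariants belong to the middle degree. The first is the signature of that product. Maxim and Wood [MW] recently showed that it equals $h(\Delta;-1)$ for every complete fan $\Delta$. The second is the number
$$\mu(\sigma):=g_l(\sigma)\qquad\text{for a cone }\sigma\text{ of dimension }2l+1 .$$
It does not change when $\sigma$ is replaced with its dual cone $\sigma^\vee$. By [BE], no other linear relation links $g(\sigma)$ and $g(\sigma^\vee)$.

We show how these two invariants produce all the Betti numbers, in a way that displays both polarity and positivity. Call a chain of faces
$$c:\quad o=\sigma_0\prec\sigma_1\prec\dots\prec\sigma_m=\sigma$$
*odd* if each difference $\dim\sigma_i-\dim\sigma_{i-1}=2l_i+1$ is odd. For a polynomial $w(s)$, put
$$I_\sigma(w;a,b):=\sum_{c\text{ odd}}\ \prod_{i=1}^m(l_i+1)\,\mu(\sigma_i/\sigma_{i-1})\int\limits_{a<s_1<\dots<s_m<b}\ \prod_{i=1}^m w(s_i)^{l_i}\,ds_1\cdots ds_m ,$$
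with $I_o:=1$. The $Z$-polynomial of $\sigma$ is
$$Z(\sigma;t):=\sum_{\tau\preceq\sigma}t^{\dim\tau}g(\tau;1/t)\;g\bigl((\sigma/\tau)^\vee;t\bigr).$$

**Polarity Theorem.** *For a cone $\sigma$ of dimension $n>0$, the polynomial*
$$\Gamma_\sigma(u,v):=I_\sigma\bigl((1-s)u+sv-s(1-s);\,0,1\bigr)$$
*has integer coefficients and total degree less than $n/2$. It satisfies*
$$\Gamma_\sigma(u,0)=g(\sigma;u),\qquad \Gamma_\sigma(0,v)=g(\sigma^\vee;v),\qquad \Gamma_{\sigma^\vee}(u,v)=\Gamma_\sigma(v,u),$$
$$Z(\sigma;t)=(1+t)^n\,\Gamma_\sigma\Bigl(\frac t{(1+t)^2},\frac t{(1+t)^2}\Bigr).$$

For the next two statements, set
$$z:=-\frac14\Bigl(\frac{1-t}{1+t}\Bigr)^2 .$$
If $t=e^{i\theta}$, then $z=\frac14\tan^2(\theta/2)\ge0$.

**Signature Theorem.** *Every complete fan $\Delta$ of dimension $n$ satisfies*
$$\frac{h(\Delta;t)}{(1+t)^n}=\sum_{j\ge0}\ \sum_{\operatorname{codim}\sigma=2j}(-1)^j\operatorname{sign}(\Delta/\sigma)\;z^j\;I_\sigma\bigl((s-\tfrac12)^2+z;\,0,\tfrac12\bigr).$$
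*The last factor is a polynomial in $z$ with non-negative coefficients.*

**Circle Theorem.** *Let $P(t)$ be one of the following polynomials of degree $n$:*

*(a) the $Z$-polynomial of an arbitrary cone;*

*(b) the $h$-polynomial of a complete fan with $(-1)^j\operatorname{sign}(\Delta/\sigma)\ge0$ whenever $\operatorname{codim}\sigma=2j$.*

*Then $P(t)/(1+t)^n$ is a polynomial in $z$ with non-negative coefficients. In particular,*
$$|P(t)|\ \ge\ P(1)\,\Bigl|\frac{1+t}2\Bigr|^n\qquad\text{for }|t|=1 .$$

Ferroni and Riccardi [FR] identified $Z(\sigma)$ with the generalized $h$-polynomial of the poset of intervals in the face lattice. That poset need not be polytopal [Do], so the Hard Lefschetz Theorem does not apply to it. We use that theorem only for the faces and quotients of $\sigma$.

These results fall short of the main open problem, Stanley's unimodality conjecture for non-polytopal complete fans and spheres. We also do not prove that $Z(\sigma)$ is unimodal or $\gamma$-positive. Section 4 explains what is missing and identifies the ingredients that were known before.

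## 0. Preliminaries

**0.1** Cones are real, polyhedral and strictly convex, and $o$ is the zero cone. For a face $\tau\preceq\sigma$, the cone $\sigma/\tau$ is the image of $\sigma$ modulo the span of $\tau$. The transversal fan $\Delta/\tau$ consists of the cones $\sigma/\tau$ with $\tau\preceq\sigma\in\Delta$.

Dual cones are taken with respect to the linear span. The faces of $\sigma^\vee$ are the cones $(\sigma/\tau)^\vee$, and the corresponding quotients are the cones $\tau^\vee$. A polytope of dimension $d$ is identified with the cone of dimension $d+1$ over it.

**0.2** We have $g(o)=1$. For $r=\dim\sigma>0$, the polynomial $g(\sigma)$ is determined by $\deg g(\sigma)<r/2$ and
$$t^r g(\sigma;1/t)=\sum_{\tau\preceq\sigma}g(\tau;t)\,(t-1)^{r-\dim\tau}.\tag{0.2.1}$$
For a complete fan of dimension $n$, the polynomial
$$h(\Delta;t):=\sum_{\sigma\in\Delta}g(\sigma;t)\,(t-1)^{n-\dim\sigma}\tag{0.2.2}$$
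satisfies $t^nh(\Delta;1/t)=h(\Delta;t)$, see [St1]. Hence $h(\Delta;-1)=0$ for odd $n$.

**0.3** We use two results on intersection cohomology.

(i) *The coefficients of $g(\sigma)$ are non-negative for every cone $\sigma$.* This is a consequence of the Hard Lefschetz Theorem [Ka]. In particular, $\mu(\sigma)\ge0$.

(ii) *For a complete fan of even dimension, the signature $\operatorname{sign}(\Delta)$ of the intersection product in the middle degree equals $h(\Delta;-1)$* [MW, Theorem 1.1].

Statement (ii) serves only to interpret the numbers $h(\Delta/\sigma;-1)$.

**0.4** We work in the incidence algebra of a fan, with polynomial coefficients. Its elements are functions $A(\tau,\sigma)$ of pairs $\tau\preceq\sigma$, multiplied by
$$(AB)(\tau,\sigma)=\sum_{\tau\preceq\varrho\preceq\sigma}A(\tau,\varrho)B(\varrho,\sigma).$$
The *rank* of the entry $(\tau,\sigma)$ is $r=\dim\sigma-\dim\tau$. We define three elements by their entries:
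$$\zeta(x):=x^r,\qquad \Phi(x,y):=x^rg(\sigma/\tau;y/x),\qquad \Phi^\vee(x,y):=x^rg\bigl((\sigma/\tau)^\vee;y/x\bigr).$$
Euler's relation says that $\zeta(x)\zeta(-x)=1$. Formula (0.2.1), applied to $\sigma/\tau$ and to its dual, becomes
$$\Phi(y,x)=\Phi(x,y)\,\zeta(y-x),\qquad \Phi^\vee(y,x)=\zeta(y-x)\,\Phi^\vee(x,y).\tag{0.4.1}$$

Call an element *small* if its diagonal entries are constant and its entries of rank $r>0$ have degree at most $(r-1)/2$ in $y$. Both $\Phi$ and $\Phi^\vee$ are small. Sums and products of small elements are small. Hence so is the finite sum $\Phi^{-1}=\sum_m(1-\Phi)^m$.

The degree bound for $g$ also gives
$$\Phi(0,y)=\Phi^\vee(0,y)=1.\tag{0.4.2}$$

## 1. A Differential Equation on the Fan

Both identities of the following lemma are known in other forms, see 4.1. We include short proofs.

**1.1 Lemma.** *Let $M(w)$ have the entries $(l+1)\mu(\sigma/\tau)w^l$ in rank $2l+1$, and zero in even rank. Then*
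$$\Phi(x,y)^{-1}=\Phi^\vee(-x,-y),\tag{1.1.1}$$
$$(\partial_x+\partial_y)\,\Phi(x,y)=M(xy)\,\Phi(x,y).\tag{1.1.2}$$

**Proof.** By (0.4.1), the product $\Phi(x,y)\Phi^\vee(-x,-y)$ is symmetric in $x$ and $y$. It is also small. An entry of rank $r>0$ is therefore homogeneous of degree $r$ and has degree less than $r/2$ in each variable. Such a polynomial vanishes, which proves (1.1.1).

Put $D:=\partial_x+\partial_y$ and $N:=(D\Phi)\Phi^{-1}$. The operator $D$ commutes with the exchange of $x$ and $y$, and it annihilates $\zeta(y-x)$. So (0.4.1) shows that $N$ is symmetric. Moreover, $N$ is small, its diagonal vanishes, and its entries of rank $r>0$ are homogeneous of degree $r-1$. These entries thus vanish for even $r$ and are multiples of $(xy)^l$ for $r=2l+1$.

To find the multiple, expand the product $(D\Phi)\Phi^{-1}$ in rank $2l+1$. A summand with two factors of positive rank has degree less than $l$ in $y$. Hence only $D\Phi(\tau,\sigma)$ contributes to $(xy)^l$. Its contribution is
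$$\partial_x\bigl(\mu(\sigma/\tau)\,x^{l+1}y^l\bigr)=(l+1)\,\mu(\sigma/\tau)\,(xy)^l .$$
Thus $N=M(xy)$. ∎

Equation (1.1.2) can be integrated between any two points on a line parallel to the diagonal.

**1.2 Proposition.** *For $w(s)=(s-p)(s-q)$ and $a\le b$, the number $I_{\sigma/\tau}(w;a,b)$ is the entry $(\tau,\sigma)$ of*
$$T(a,b):=\Phi(p-a,q-a)\;\Phi(p-b,q-b)^{-1}.$$

**Proof.** We have $T(b,b)=1$, and (1.1.2) gives $\partial_aT(a,b)=-M(w(a))\,T(a,b)$. Consequently
$$T(a,b)=1+\int_a^bM(w(s))\,T(s,b)\,ds .$$
Iterating, we obtain
$$T(a,b)=\sum_{m\ge0}\ \int\limits_{a<s_1<\dots<s_m<b}M(w(s_1))\cdots M(w(s_m))\,ds_1\cdots ds_m .$$
The iteration terminates because $M$ vanishes on the diagonal. Expanding the products gives the sum over odd chains. ∎

## 2. Polar Duality

**2.1 Proof of the Polarity Theorem.** The polynomial $(1-s)u+sv-s(1-s)$ is the monic quadratic in $s$ with the values $u$ at $0$ and $v$ at $1$. If $p$ and $q$ are its roots, then
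$$u=pq,\qquad v=(1-p)(1-q).$$
Proposition 1.2 and (1.1.1) give the following polynomial identity in $p$ and $q$:
$$\Gamma_\sigma(u,v)=\bigl(\Phi(p,q)\,\Phi^\vee(1-p,1-q)\bigr)(o,\sigma).\tag{2.1.1}$$
We specialize it in three ways.

- For $p=1$, we have $(u,v)=(q,0)$. By (0.4.2), the right hand side is $g(\sigma;q)$.
- For $p=0$, we have $(u,v)=(0,1-q)$, and the right hand side is $g(\sigma^\vee;1-q)$.
- For $p=t/(1+t)$ and $q=1/(1+t)$, we have $u=v=t/(1+t)^2$. By homogeneity, the right hand side is $(1+t)^{-n}\bigl(\Phi(t,1)\Phi^\vee(1,t)\bigr)(o,\sigma)=(1+t)^{-n}Z(\sigma;t)$.

Passing to $\sigma^\vee$ reverses the order of the faces and exchanges $\Phi$ with $\Phi^\vee$. In (2.1.1), this has the same effect as replacing $(p,q)$ with $(1-p,1-q)$. Hence $\Gamma_{\sigma^\vee}(u,v)=\Gamma_\sigma(v,u)$.

An odd chain with $m\ge1$ steps contributes a polynomial of total degree at most $\sum l_i=(n-m)/2$. This proves the degree bound.

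Finally, the quadratic reduces to $s(s-1)$ modulo $(u,v)$. By Hensel's lemma, its roots lie in $\mathbf Z[[u,v]]$. Substituting them into (2.1.1) shows that $\Gamma_\sigma$ has integer coefficients. ∎

We write $\Gamma_\sigma=\sum\gamma_{ij}u^iv^j$, with $\gamma_{ij}=0$ for negative indices. In each degree $k$, the numbers $\gamma_{k0},\dots,\gamma_{0k}$ lead from $g_k(\sigma)$ to $g_k(\sigma^\vee)$. In the highest possible degree they behave as follows.

**2.2 Theorem.** *Let $i,j\ge0$ and $i+j=k$.*

*(i) If $\dim\sigma=2k+1$, then $\gamma_{ij}=\mu(\sigma)$.*

*(ii) If $\dim\sigma=2k+2$, then*
$$2\gamma_{ij}-\gamma_{i-1,j+1}-\gamma_{i+1,j-1}=\sum_{\substack{\tau\prec\sigma\\ \dim\tau=2i+1}}\mu(\tau)\,\mu(\sigma/\tau).$$
*In particular, the sequence $0,\gamma_{k0},\dots,\gamma_{0k},0$ is concave.*

**Proof.** Put $\lambda(s):=(1-s)u+sv$. In case (i), only the chain with one step reaches degree $k$. It contributes
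$$(k+1)\,\mu(\sigma)\int_0^1\lambda(s)^k\,ds=\mu(\sigma)\,(u^k+u^{k-1}v+\dots+v^k).$$

In case (ii), only the chains $o\prec\tau\prec\sigma$ reach degree $k$. For $\dim\tau=2i+1$, the factor accompanying $\mu(\tau)\mu(\sigma/\tau)$ is
$$J_i:=(i+1)(j+1)\int\limits_{0<s_1<s_2<1}\lambda(s_1)^i\lambda(s_2)^j\,ds_1ds_2 .$$
Two integrations give
$$(u-v)^2J_i=\frac{(i+1)u^{k+2}+(j+1)v^{k+2}}{k+2}-u^{i+1}v^{j+1}.$$
Sum over all $\tau$ and compare the coefficients of $u^{i+1}v^{j+1}$. Concavity follows from 0.3 (i). ∎

The two extreme cases of (i) recover $\mu(\sigma)=\mu(\sigma^\vee)$, which we have not used.

**2.3 Examples.** For an $m$-gon, $\Gamma=1+(m-3)(u+v)$. For the three-dimensional cube, $\Gamma=1+4u+2v$. Here the two equations in 2.2 (ii) read $2\cdot4-2=6$ and $2\cdot2-4=0$. They reflect the six square facets and the triangular vertex figures.

**2.4 Theorem.** *We have $\Gamma_\sigma(u,v)\ge1$ for all $u,v\ge0$. If moreover $\sqrt u+\sqrt v\ge1$, then all partial derivatives of $\Gamma_\sigma$, of every order, are non-negative at $(u,v)$.*

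**Proof.** On $0<s<1$, write
$$w(s)=s(1-s)\Bigl(\frac us+\frac v{1-s}-1\Bigr).$$
The infimum of $u/s+v/(1-s)$ is $(\sqrt u+\sqrt v)^2$.

Suppose that $\sqrt u+\sqrt v\ge1$. Then $w$, $\partial_uw=1-s$ and $\partial_vw=s$ are non-negative on $[0,1]$. By 0.3 (i), each summand of $I_\sigma$ is non-negative, together with all its derivatives. There are at least $n!$ maximal chains, and each contributes $1/n!$. Hence $\Gamma_\sigma(u,v)\ge1$.

Otherwise, both roots $p,q$ lie in $[0,1]$, and every term of (2.1.1) is non-negative. Keeping only the constant terms of the $g$-polynomials yields
$$\Gamma_\sigma(u,v)\ge\sum_{\tau\preceq\sigma}p^{\dim\tau}(1-p)^{n-\dim\tau}.$$
This is at least $1$, since $\sigma$ has at least $\binom nr$ faces of dimension $r$. ∎

## 3. Signatures and the Unit Circle

**3.1 Proof of the Signature Theorem.** The incidence algebra of $\Delta$ acts on column vectors indexed by the cones. Consider the vectors with entries
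$$e(d)_\sigma:=d^{\operatorname{codim}\sigma},\qquad H(x,y)_\sigma:=x^{\operatorname{codim}\sigma}\,h(\Delta/\sigma;y/x).$$
Formula (0.2.2) for the transversal fans reads $H(x,y)=\Phi(x,y)\,e(y-x)$. The last factor is unchanged when $x$ and $y$ are shifted by the same amount. Therefore
$$H(p,q)=\Phi(p,q)\;\Phi(p-\tfrac12,q-\tfrac12)^{-1}\;H(p-\tfrac12,q-\tfrac12).\tag{3.1.1}$$

Choose $p=1/(1+t)$ and $q=t/(1+t)$, and put $\varepsilon:=q-\frac12=\frac12-p$. Then
$$z=-\varepsilon^2,\qquad (s-p)(s-q)=(s-\tfrac12)^2+z,\qquad H(p,q)_o=\frac{h(\Delta;t)}{(1+t)^n}.$$
The vector on the right of (3.1.1) has the entries
$$H(-\varepsilon,\varepsilon)_\sigma=(-\varepsilon)^{\operatorname{codim}\sigma}\,h(\Delta/\sigma;-1).$$
They vanish in odd codimension. In codimension $2j$, they equal $(-z)^j\operatorname{sign}(\Delta/\sigma)$ by 0.3 (ii).

Proposition 1.2, with $a=0$ and $b=\frac12$, now turns the entry at $o$ of (3.1.1) into the asserted formula. Each integrand is a product of factors $(s_i-\frac12)^2+z$, so it has non-negative coefficients as a polynomial in $z$. The weights are non-negative by 0.3 (i). ∎

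**3.2 Example.** Let $\Delta$ be a complete fan in the plane with $m$ rays. Each maximal cone has two odd chains, each of weight $1/8$. The zero cone contributes $(m-4)z$. The theorem thus reads
$$\frac{1+(m-2)t+t^2}{(1+t)^2}=\frac m4+(m-4)z .$$

**3.3 Proof of the Circle Theorem.** In case (b), the first assertion follows from the Signature Theorem. In case (a), use $t/(1+t)^2=\frac14+z$. The Polarity Theorem then gives
$$\frac{Z(\sigma;t)}{(1+t)^n}=I_\sigma\bigl((s-\tfrac12)^2+z;\,0,1\bigr),$$
which has non-negative coefficients as in 3.1.

In both cases, write $P(t)=(1+t)^n\sum_k\delta_kz^k$ with $\delta_k\ge0$. Setting $t=1$ shows that $\delta_0=P(1)/2^n$. This number is positive because the maximal chains contribute to it. For $|\theta|<\pi$, we have $z\ge0$ at $t=e^{i\theta}$, and hence
$$e^{-in\theta/2}P(e^{i\theta})=\bigl(2\cos\tfrac\theta2\bigr)^n\sum_k\delta_kz^k\ \ge\ P(1)\cos^n\tfrac\theta2 .\tag{3.3.1}$$
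This proves the estimate, which is trivial at $t=-1$. ∎

**3.4 Corollary.** *Let $P=\sum b_kt^k$ be as in the Circle Theorem, with $n=2m$ even. Put*
$$c_j:=b_{m+j}-\frac{P(1)}{2^n}\binom n{m+j},\qquad j\in\mathbf Z .$$
*Then every finite Toeplitz matrix $(c_{i-j})$ is positive semi-definite. In particular, for all $k$,*
$$b_m-b_k\ \ge\ \frac{P(1)}{2^n}\left(\binom nm-\binom nk\right).$$

**Proof.** By (3.3.1), the function $\sum_jc_je^{ij\theta}$ is non-negative. Integrating it against the squared modulus of a trigonometric polynomial gives the first assertion. The principal minors of size two then give $c_0\ge|c_j|$. ∎

**3.5 Remarks.** (i) Some hypothesis on the signatures is needed in case (b). The fan of the projective plane has signature $+1$, and its $h$-polynomial $1+t+t^2$ vanishes on the unit circle.

(ii) For a single coefficient, less is needed. By the Signature Theorem, $\delta_k\ge0$ as soon as the sign condition holds in codimensions at most $2k$.

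(iii) The Polarity Theorem and its proof remain valid for every Eulerian poset, but case (a) of the Circle Theorem does not. For the digon, $\mu=-1$ and $Z=(1+t)(1+t^2)$.

## 4. Comparison with Previous Results

**4.1** Formula (1.1.1) is Stanley's convolution identity [St2]. Formula (1.1.2) is a generating function form of an identity of Kalai, presented in the appendix of [Br]. For simplicial polytopes, it reduces to McMullen's formula for the sum of the $h$-vectors of the vertex figures [Mc]. Our proof follows the familiar method of differentiating a Birkhoff factorization, and iterated integrals are the classical way to solve such an equation [Ch].

The new step is to integrate between arbitrary end points, as in 1.2. This is what produces the second variable and the expansion in signatures. Non-recursive formulas for $g$ and $h$ in terms of the $cd$-index were given in [BE]. They involve signs.

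**4.2** The sign condition in case (b) of the Circle Theorem is the inequality of Charney and Davis [CD], imposed on all transversal fans. Leung and Reiner [LR] interpreted that inequality as a statement on signatures and proved it for locally convex rational simplicial polytopal fans. The Signature Theorem converts it into inequalities for the whole generalized $h$-vector of an arbitrary complete fan.

**4.3** The polynomial $\Gamma_\sigma(w,w)$ is the $\gamma$-polynomial of $Z(\sigma)$ in the sense of Gal [Ga]. We have shown that its Taylor coefficients at $w=\frac14$ are non-negative. The $\gamma$-positivity of $Z(\sigma)$, which would imply unimodality, is the stronger statement at $w=0$.

We conjecture that all the integers $\gamma_{ij}$ are non-negative. For $ij=0$ this is Karu's theorem, and in the highest possible degree it follows from 2.2. Theorem 2.4 is a weaker statement that involves all degrees. The conjecture itself is not proved here.
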